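\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Lem]{Definition}
\newtheorem{Exam}[Lem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Jlog}{\mathcal J_{\mathrm{log}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bl}{\overline{\lambda}}

\begin{document}

\title[Jacobian ideals and Frobenius vectors]{Jacobian ideals, Frobenius vectors and quasi-ordinary singularities}
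\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobian ideal, logarithmic Jacobian ideal, quasi-ordinary singularities, complete intersections, Nash modification}
\subjclass[2020]{Primary 14M25; Secondary 32S25, 14M10}

\begin{abstract}
Let $S$ be an irreducible germ of quasi-ordinary hypersurface. Gonz\'alez P\'erez proved that, on the normalization, the Jacobian ideal of $S$ contains the logarithmic Jacobian ideal shifted by the minimal Frobenius vector, with equality for surfaces. He asked whether equality holds in higher dimension. We prove that it does. We extend the formula to reducible hypersurfaces, and we show that in arbitrary codimension it characterizes the complete intersections among irreducible quasi-ordinary germs. We also compute the Jacobian ideal of every fiber of the specialization of $S$ to its monomial variety, as an explicit product of monomial ideals, and we determine when it is constant in the family.
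\end{abstract}

\maketitle

\section*{Introduction}

A reduced complex analytic germ of pure dimension $d$ is called {\em quasi-ordinary} when some finite map to $(\C^d,0)$ is a local isomorphism over the torus. Let $S$ be an irreducible quasi-ordinary hypersurface. It is parametrized by a fractional power series with characteristic exponents $\lambda_1,\dots,\lambda_g$. These determine the normalization $Z$ of $S$, which is toric, and a semigroup $\Gamma$ whose toric variety $Z^\Gamma$ is a specialization of $S$ (see \cite{Li,Gau,GP03}).

The $d$-forms on $S$, divided by the invariant volume form of the torus, generate the {\em logarithmic Jacobian ideal} $\Jlog(S)\subset\cO_Z$, which was computed by Helena Cobo and Pedro Gonz\'alez P\'erez in \cite{CG}. Let $\gamma_0$ be the minimal Frobenius vector of $\Gamma$. The main results of Gonz\'alez P\'erez's paper \cite{GP} are the inclusion
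\begin{equation}\label{eq:source}
X^{\gamma_0}\Jlog(S)\subseteq \Jac(S)\cO_Z
\end{equation}
and the fact that it is an equality if $d=2$ (Theorem 4.13 and Corollary 4.15 there). The case $d>2$ is posed as an open question in \cite[Remark 4.16]{GP}.

We answer this question in Theorem \ref{th:hyp}: for every $d$ one has
\begin{equation}\label{eq:main}
\Jac(S)\cO_Z=X^{\gamma_0}\Jlog(S).
\end{equation}
The same formula holds on each branch of a reducible quasi-ordinary hypersurface, with one more monomial factor. The proof is short, and most of the paper is devoted to finding how far \eqref{eq:main} extends.

First, let $V$ be any reduced equidimensional germ with toric normalization $Z$, of any codimension and in any characteristic. We replace $X^{\gamma_0}$ by a fractional ideal $\fF(V)$, which we call the {\em Frobenius ideal}. Theorem \ref{th:general} shows that the inclusion left open in \cite{GP} always holds:
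\begin{equation}\label{eq:general}
\Jac(V)\cO_Z\subseteq\fF(V)\,\Jlog(V).
\end{equation}
Moreover, $V$ is a complete intersection if and only if $\fF(V)$ is principal and \eqref{eq:general} is an equality. For an irreducible quasi-ordinary germ of arbitrary codimension the vector $\gamma_0$ always has a rational substitute, and then \eqref{eq:main} holds if and only if the germ is a complete intersection (Theorem \ref{th:codim}).

Second, consider the family $(S_p)$ which specializes $S$ to $Z^\Gamma$. The paper \cite{GP} treats the fibers over the torus and over the origin. We prove that \eqref{eq:main} holds for all the fibers, and indeed for every overweight deformation of a complete intersection toric germ (Theorem \ref{th:over}). Each $p$ defines a partition of $\{1,\dots,g\}$ into intervals $B$, and Theorem \ref{th:product} gives a factorization
\begin{equation}\label{eq:prod}
\Jac(S_p)\cO_Z=X^{\gamma_0+e_1+\dots+e_d}\prod_B\fn_B ,
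\end{equation}
where $\fn_B$ is generated by at most $d+1$ explicit Laurent monomials. This is special to the family: a quasi-ordinary complete intersection of codimension two may have a non-monomial Jacobian ideal on its normalization (Example \ref{ex:nonmon}).

Our arguments owe much to earlier work. The proof of \eqref{eq:main} combines the computation of \cite{CG} with implicit differentiation, which Ara\'ujo and Neto used in \cite{AN} to study limits of tangents. Theorem \ref{th:general} rests on the classical theory of differents. For complete intersections it is a logarithmic form of Ragni Piene's formula relating the Jacobian ideal, the conductor and the ramification ideal \cite{Pi}, to which it reduces if $Z$ is smooth. The inclusion \eqref{eq:general} is a variant of the theorem of Lipman and Sathaye \cite{LS}. Converses to Piene's formula are known for curves, by Niu and Ulrich \cite{NU}, and for Gorenstein varieties (see \cite{Ka,dFD,BR}). We borrow from these papers the comparison with a general complete intersection containing $V$. Theorem \ref{th:codim} needs no Gorenstein or Cohen--Macaulay hypothesis. To our knowledge the factorization \eqref{eq:prod} is new even for $Z^\Gamma$.

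As an application we decide which fibers $S_p$ have the same Jacobian ideal as $S$ on $Z$. We also obtain, for all dimensions and all fibers, the descriptions of the normalized Nash modification and of the numbers $\overline\nu_{\Jac}(\phi)$ given for surfaces in \cite{GP}.

Section \ref{sec:toric} deals with germs with toric normalization and Section \ref{sec:qo} with quasi-ordinary germs. Overweight deformations are studied in Section \ref{sec:fibers}, and the applications are in Section \ref{sec:app}.

\begin{notation}
$\,$

\noindent$\bullet$ The field $k$ is algebraically closed. Braces, as in $k\{U\}$, denote formal power series, or convergent ones if $k=\C$ and the germs are analytic. Modules of differentials are the finite ones. In Sections \ref{sec:qo} and \ref{sec:app} the germs are complex analytic.

\noindent$\bullet$ Given a cone $\sigma^\vee$, the relation $\gamma\preceq\gamma'$ means $\gamma'-\gamma\in\sigma^\vee$. We write $\gamma\prec\gamma'$ if in addition $\gamma\neq\gamma'$.

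\noindent$\bullet$ For fractions of $\cO_Z$, we write $a\sim a'$ if they differ by a unit factor of $\cO_Z$, and $(a_1,\dots,a_r)$ for the $\cO_Z$-module that they generate.
\end{notation}

\section{On the Jacobian ideal of a germ with toric normalization}\label{sec:toric}

\subsection{Logarithmic Jacobian ideals and Frobenius ideals}

Let $M$ be a lattice of rank $d\geq1$ and let $\sigma^\vee\subset M_\R$ be a strictly convex rational polyhedral cone of dimension $d$. Let $Z$ be the germ at the origin of the associated normal toric variety. Its local ring $\cO_Z=k\{\sigma^\vee\cap M\}$ has maximal ideal $\fm_Z$ and fraction field $K$. The monomials $X^\gamma$ with $\gamma$ interior to $\sigma^\vee$ generate the ideal $I_D$ of the reduced boundary divisor.

Fix a basis $w_1,\dots,w_d$ of $M$. For a $d$-form $\omega$ define $\tau(\omega)\in K$ by
\[
\omega=\tau(\omega)\,\frac{dX^{w_1}}{X^{w_1}}\wedge\dots\wedge\frac{dX^{w_d}}{X^{w_d}}.
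\]
Thus
\begin{equation}\label{eq:tau}
\tau(dX^{\alpha_1}\wedge\dots\wedge dX^{\alpha_d})=\det(\alpha_1,\dots,\alpha_d)\,X^{\alpha_1+\dots+\alpha_d}.
\end{equation}
Outside a subset of codimension at least two, the toric variety is covered by charts $k\times(k^*)^{d-1}$. Hence, at each prime of height one, $\Omega^1_Z$ is free of rank $d$ and $\tau$ identifies $\Omega^d_Z$ with $I_D$.

In this section $V$ is a reduced germ of pure dimension $d$ with {\em toric normalization}: the normalization of each branch is identified with a germ as above. If $V$ is reducible, then $\cO_Z$, $K$, $I_D$ and $\tau$ stand for the products over the branches.

\begin{Defi}
The {\em logarithmic Jacobian ideal} $\Jlog(V)$ is the ideal of $\cO_Z$ generated by $\tau(\Omega^d_V)$ (see \cite[Definition 3.1]{GP}). The {\em Frobenius ideal} of $V$ is the $\cO_Z$-module
\[
\fF(V):=\{a\in K\mid aI_D\subset\cO_V\}.
\]
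If $V$ is irreducible and $\fF(V)=X^\gamma\cO_Z$ with $\gamma\in M$, we call $\gamma$ the {\em minimal Frobenius vector} of $V$.
\end{Defi}

Suppose that $V=Z^\Lambda$ is the toric germ of a finitely generated semigroup $\Lambda$ with group $M$ and cone $\sigma^\vee$. Then $X^\gamma\in\fF(V)$ means that $\gamma+(\mathrm{int}(\sigma^\vee)\cap M)\subset\Lambda$. So the terminology agrees with that of \cite{AGO,GP} for semigroups.

\subsection{A factorization of the Jacobian ideal}

We write
\[
\cO_V=k\{U_1,\dots,U_{d+c}\}/I
\]
and we fix generators $G_1,\dots,G_r$ of $I$. The Jacobian ideal $\Jac(V)\subset\cO_V$ is generated by the minors of order $c$ of $(\partial G_l/\partial U_i)$. Below, $J$ runs through the subsets of $\{1,\dots,d+c\}$ with $d$ elements, and $dU_J:=\bigwedge_{i\in J}dU_i$. Similarly, $T$ runs through the subsets of $\{1,\dots,r\}$ with $c$ elements, and $G_T:=(G_l)_{l\in T}$.

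\begin{Lem}\label{lem:mu}
For each sequence $F=(F_1,\dots,F_c)$ in $I$ there is an element $\mu(F)\in K$, alternating and multilinear in $F$, such that
\begin{equation}\label{eq:mu}
\det(\partial F_j/\partial U_i)_{1\le j\le c,\ i\notin J}=\pm\,\mu(F)\,\tau(dU_J)\quad\text{for all }J.
\end{equation}
On each branch some $\mu(G_T)$ is nonzero, and
\begin{equation}\label{eq:fact}
\Jac(V)\cO_Z=\sum_T\mu(G_T)\,\Jlog(V).
\end{equation}
\end{Lem}
\begin{proof}
Let $E$ be the free $K$-module on $dU_1,\dots,dU_{d+c}$. It maps onto $\Omega^1_V\otimes K=\Omega^1_Z\otimes K$, which is free of rank $d$. The kernel $E'$ is free of rank $c$ and is spanned by the $dG_l$. Since $\bigwedge^{c+1}E'=0$, the map $\omega\mapsto\omega\wedge dF_1\wedge\dots\wedge dF_c$ on $\bigwedge^dE$ factors through $\bigwedge^d(E/E')$, which $\tau$ identifies with $K$. So there is a unique $\mu(F)$ with
\[
\omega\wedge dF_1\wedge\dots\wedge dF_c=\mu(F)\,\tau(\omega)\,dU_1\wedge\dots\wedge dU_{d+c}
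\]
for all $\omega$. It is nonzero on the branches where the $dF_j$ are independent. Taking $\omega=dU_J$ gives \eqref{eq:mu}, and \eqref{eq:fact} follows.
\end{proof}

\subsection{Duality and complete intersections}

We use three classical results.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Let $P=k\{U_1,\dots,U_d\}$ and suppose that
\[
R=k\{U_1,\dots,U_{d+c}\}/(F_1,\dots,F_c)
\]
is finite over $P$. Put $\Delta=\det(\partial F_j/\partial U_{d+l})$. Then $R$ is free over $P$, and $\mathrm{Hom}_P(R,P)$ is a free $R$-module with a generator $\eta$ such that $\Tr_{R/P}(a)=\eta(\Delta a)$ for $a\in R$ (Tate \cite[Appendix]{MR}, Scheja and Storch \cite{SS}).
\item\label{D2} If $P'$ is a discrete valuation ring and $R'$ is a regular $P'$-algebra which is finite, flat and generically \'etale, then the trace dual of $R'$ is the inverse of the Fitting ideal $\mathrm{Fitt}_0(\Omega^1_{R'/P'})$. This is the equality of the Dedekind and K\"ahler differents for local complete intersections (see \cite[\S10]{Ku}).
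\item\label{D3} If the minimal primes of a Cohen--Macaulay local ring are split into two nonempty classes, then some prime of height one contains a member of each class (Hartshorne \cite{Ha}).
\end{enumerate}

\begin{Lem}\label{lem:trace}
Let $t_1,\dots,t_d$ be a system of parameters of $\cO_V$ such that $\tau(dt)$ is invertible in $K$, where $dt=dt_1\wedge\dots\wedge dt_d$. Let $K_0$ be the fraction field of $P=k\{t\}$. Then
\[
\{a\in K\mid\Tr_{K/K_0}(a\cO_Z)\subset P\}=\tau(dt)^{-1}I_D .
\]
\end{Lem}
\begin{proof}
The hypothesis gives $\Omega^1_{K/K_0}=0$, so $K$ is \'etale over $K_0$. Each side is the intersection of its localizations at the primes $\fq$ of height one of $P$. For the left side this holds because $P$ is normal. For the right side it holds because $I_D$ is an intersection of primes of height one of the normal ring $\cO_Z$.

Now $(\cO_Z)_\fq$ is regular, and $(\Omega^1_{Z/P})_\fq$ is the quotient of the free module $(\Omega^1_Z)_\fq$ by $dt_1,\dots,dt_d$. Since $\tau$ identifies $(\Omega^d_Z)_\fq$ with $(I_D)_\fq$, the Fitting ideal of this quotient is $\tau(dt)(I_D)_\fq^{-1}$. We conclude by \ref{D2}.
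\end{proof}

\begin{Pro}\label{pro:link}
Let $F=(F_1,\dots,F_c)$ be a regular sequence in $I$ such that $\mu(F)$ is invertible in $K$. Then $\mu(F)\in\fF(V)$. Moreover, $\fF(V)=\mu(F)\cO_Z$ if and only if $F$ generates $I$.
\end{Pro}
\begin{proof}
Put $\mu=\mu(F)$ and $R=k\{U\}/(F)$. A linear change of coordinates multiplies $\mu$ by a nonzero constant. After a general one, $t=(U_1,\dots,U_d)$ is a system of parameters of $R$ and $\tau(dt)$ is invertible in $K$. We use the notation of \ref{D1} and Lemma \ref{lem:trace}. By \eqref{eq:mu} the image of $\Delta$ in $K$ is $\pm\mu\,\tau(dt)$, which is invertible.

The ring $R$ embeds in the Artinian ring $R\otimes_PK_0$, and $K=\cO_V\otimes_PK_0$ is the product of some of the residue fields of the latter. The corresponding local factors are unramified over $K_0$, because $\Delta$ is invertible in them, so they are fields. Hence
\[
R\otimes_PK_0=K\times K',
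\]
and $K'=0$ if and only if $F$ generates $I$. We identify $K$ with $K\times0$ and extend $\eta$ linearly over $K_0$. Then $\eta(a)=\Tr_{K/K_0}(a/\Delta)$ for $a\in K$.

For a $P$-submodule $N\subset K$ set $N^*=\{a\in K\mid\eta(aN)\subset P\}$. By \ref{D1}, an element $a\in K\times K'$ lies in $R$ if and only if $\eta(aR)\subset P$. Therefore $\cO_V^*=R\cap(K\times0)$. This is an ideal of $R$ and, as a subset of $K$, an ideal of $\cO_V$. Lemma \ref{lem:trace} gives
\[
\mu I_D=\cO_Z^*\subset\cO_V^*\subset\cO_V ,
\]
so $\mu\in\fF(V)$.

Suppose that $K'=0$, and let $a\in\fF(V)$. Then $aI_D$ is an $\cO_Z$-module contained in $R$, so $aI_D\subset\cO_Z^*=\mu I_D$. Thus $a/\mu$ is integral over $\cO_Z$, and $a\in\mu\cO_Z$.

Suppose that $K'\ne0$. By \ref{D3} some prime $\mathfrak p\subset R$ of height one contains a minimal prime coming from $K$ and one coming from $K'$. The first contains the kernel of $R\to\cO_V$ and the second contains $\cO_V^*$. So the image of $\mathfrak p$ in $\cO_V$ is a prime containing $\cO_V^*$. It lies over $\fq=\mathfrak p\cap P$, which has height one. The ring $(\cO_Z)_\fq$ is a product of semilocal Dedekind domains and is finite over $(\cO_V)_\fq$. Hence the ideal $\cO_V^*(\cO_Z)_\fq$ is generated by a nonunit $\varpi$, which is invertible in $K$. We have
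\[
\eta(\varpi^{-1}\mu I_D\cdot\cO_V^*)\subset\eta\big((\cO_Z^*)_\fq\big)\subset P_\fq .
\]
The lattice $(\cO_V)_\fq$ is free over $P_\fq$, so it equals its double dual. It follows that $\varpi^{-1}\mu I_D\subset(\cO_V)_\fq$. As $I_D$ is finite over $P$, there is $s\in P\setminus\fq$ with $s\varpi^{-1}\mu\in\fF(V)$. This element is not in $\mu\cO_Z$, since $\varpi$ is not a unit of $(\cO_Z)_\fq$.
\end{proof}

\begin{The}\label{th:general}
Let $V$ be a reduced equidimensional germ with toric normalization. Then every $\mu(G_T)$ lies in $\fF(V)$, and
\begin{equation}\label{eq:incl}
\Jac(V)\cO_Z\subseteq\fF(V)\,\Jlog(V).
\end{equation}
The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $V$ is a complete intersection.
\item $\fF(V)$ is principal and \eqref{eq:incl} is an equality.
\item $\fF(V)$ is principal and the two ideals in \eqref{eq:incl} have the same integral closure.
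\end{enumerate}
\end{The}
\begin{proof}
Note that the right side of \eqref{eq:incl} is an ideal of $\cO_Z$, since $\Jlog(V)\subset I_D$ by \eqref{eq:tau}. For a $c\times r$ matrix $C$ over $k$, let $CG$ be the corresponding sequence of linear combinations of the $G_l$. If $C_T$ is the submatrix with columns in $T$, then
\begin{equation}\label{eq:CB}
\mu(CG)=\sum_T\det(C_T)\,\mu(G_T).
\end{equation}
The matrices for which $CG$ is a regular sequence form a Zariski dense set, since each successive row has only to avoid finitely many proper linear subspaces. Those for which $\mu(CG)$ is invertible in $K$ form a nonempty open set, by Lemma \ref{lem:mu}. The intersection $\mathcal C$ of these two sets is dense.

The polynomials $\det(C_T)$ are linearly independent, and they remain so on $\mathcal C$. Hence each $\mu(G_T)$ is a $k$-linear combination of elements $\mu(CG)$ with $C\in\mathcal C$. These lie in $\fF(V)$ by Proposition \ref{pro:link}. Now \eqref{eq:incl} follows from \eqref{eq:fact}.

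If (a) holds we may take $r=c$, and (b) follows from Proposition \ref{pro:link} and \eqref{eq:fact}. Clearly (b) implies (c).

Assume (c), and let $h$ generate $\fF(V)$. The elements $\mu(G_T)/h$ generate an ideal $\mathfrak e\subset\cO_Z$ with $\Jac(V)\cO_Z=\mathfrak e\cdot h\Jlog(V)$. On each branch choose a monomial valuation centered at the maximal ideal. It takes the same finite value on the two ideals in \eqref{eq:incl}, so its value on $\mathfrak e$ is zero. Thus on each branch some $\mu(G_T)/h$ is a unit. By \eqref{eq:CB}, $\mu(CG)/h$ is a unit of $\cO_Z$ for $C$ in a nonempty open set, and so for some $C\in\mathcal C$. By Proposition \ref{pro:link} the sequence $CG$ generates $I$.
\end{proof}

\begin{Exam}
Neither half of (b) suffices alone. Let $k=\C$. For a toric germ with generators $\alpha_i$, and for $c$ binomials of weights $\beta_j$ with independent differentials, \eqref{eq:tau} and \eqref{eq:mu} give $\mu\sim X^{\sum\beta_j-\sum\alpha_i}$.

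The curve with semigroup $\langle3,4,5\rangle$ has equations of weights $8,9,10$. Here $\fF(V)=(t^2)$ and $\Jlog(V)=(t^3)$, while $\Jac(V)\cO_Z=(t^8)$.

The cone over the twisted cubic has generators $(1,0),\dots,(1,3)$ and equations of weights $(2,2),(2,3),(2,4)$. The elements $\mu(G_T)$ have exponents $(0,-1)$, $(0,0)$ and $(0,1)$. They generate $\fF(V)$, whose exponents are the $(a,b)\in\Z^2$ with $-1\le b\le3a+1$. So \eqref{eq:incl} is an equality, although $V$ is not a complete intersection.
\end{Exam}

\section{Quasi-ordinary singularities}\label{sec:qo}

Here $\sigma^\vee=\R^d_{\ge0}$. We denote by $e_1,\dots,e_d$ the canonical basis, and we set $e=e_1+\dots+e_d$, $x_i=X^{e_i}$ and $\partial_i=\partial/\partial x_i$. The $i$th coordinate of $\lambda_j$ is $\lambda_{j,i}$.

\subsection{Characteristic exponents and the semigroup}\label{sec:exp}

A Weierstrass polynomial $f\in\C\{x\}[y]$ is {\em quasi-ordinary} if its discriminant is a monomial times a unit. Its roots are then fractional power series, and the difference of two of them is a monomial times a unit. Let $\zeta=\sum c_\alpha X^\alpha$ be a root. We recall the following facts (see \cite{Li}, \cite[Prop. 1.3]{Gau} and \cite[Prop. 14]{GP03}).

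The exponents of the differences between $\zeta$ and its other conjugates form a chain $\lambda_1\prec\dots\prec\lambda_g$. Put $M_0=\Z^d$, $M_j=M_{j-1}+\Z\lambda_j$ and $M=M_g$. The indices $n_j=[M_j:M_{j-1}]$ are at least $2$, and $\lambda_j$ occurs for exactly $(n_j-1)n_{j+1}\cdots n_g$ conjugates. One has $c_{\lambda_j}\ne0$. If $c_\alpha\neq0$ then $\alpha\in M$, and $\alpha\in M_{j-1}$ unless $\lambda_j\preceq\alpha$. The normalization of $\C\{x\}[\zeta]$ is $\cO_Z=\C\{\sigma^\vee\cap M\}$.

Define $\delta_0=0$ and, for $1\le j\le g$,
\begin{equation}\label{eq:delta}
\bl_j=\lambda_j+\delta_{j-1},\qquad\delta_j=\delta_{j-1}+(n_j-1)\bl_j .
\end{equation}
These formulas imply
\begin{equation}\label{eq:rel}
\delta_j+\lambda_j=n_j\bl_j,\qquad\bl_{j+1}-n_j\bl_j=\lambda_{j+1}-\lambda_j .
\end{equation}
They also give $\delta_j=n_j\delta_{j-1}+(n_j-1)\lambda_j$, whence
\begin{equation}\label{eq:deltag}
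\delta_g=\sum_{j=1}^g(n_j-1)n_{j+1}\cdots n_g\,\lambda_j .
\end{equation}
The semigroup $\Gamma$ is generated by $e_1,\dots,e_d,\bl_1,\dots,\bl_g$. By a result of Assi \cite{As}, its minimal Frobenius vector is $\gamma_0=\delta_g-e$.

\begin{Defi}
For $1\le i\le d$, let $m_i$ be the least $j$ with $\lambda_{j,i}\ne0$, or $g+1$ if there is none. We set
\[
A:=\{i\mid m_i\le g\text{ and }\lambda_{m_i,i}<1\}.
\]
\end{Defi}

Let $m=m_i$. The vectors of $M_{m-1}$ have an integral $i$th coordinate. If $m\le g$, it follows that $n_m\lambda_{m,i}$ is a positive integer. By \eqref{eq:delta} and \eqref{eq:rel} we get, for $1\le j\le g$,
\begin{equation}\label{eq:coord}
\bl_{j,i}=0\ \text{ if }j<m,\qquad\bl_{j,i}=\lambda_{m,i}\ \text{ if }j=m,\qquad\bl_{j,i}\ge1\ \text{ if }j>m .
\end{equation}

\subsection{The Jacobian ideal of a quasi-ordinary hypersurface}

Let $S$ be defined by a quasi-ordinary polynomial $f$, possibly reducible. Let $S_1$ be the branch parametrized by $\zeta$, and let $Z$ be the normalization of $S_1$. We denote by $\rho$ the sum of the exponents of the differences $\zeta-\zeta'$, where $\zeta'$ runs through the roots of $f$ not conjugate to $\zeta$. Thus $\rho=0$ if $S$ is irreducible.

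\begin{The}\label{th:hyp}
In every dimension $d$ we have
\[
\Jac(S)\cO_Z=X^{\rho+\gamma_0}\Jlog(S_1)=X^{\rho+\delta_g}\,\big(1,\ X^{\lambda_{m_i}-e_i}\mid i\in A\big).
\]
\end{The}
\begin{proof}
Put $\fn=(1,\partial_1\zeta,\dots,\partial_d\zeta)$. The module $\Omega^d_{S_1}$ is generated by $dx_1\wedge\dots\wedge dx_d$ and by the forms obtained from it by replacing one $dx_i$ with $d\zeta$. By \eqref{eq:tau} we get $\Jlog(S_1)=X^e\fn$.

Differentiating $f(x,\zeta)=0$ gives $f_{x_i}(x,\zeta)=-f_y(x,\zeta)\,\partial_i\zeta$. Hence $\Jac(S)\cO_Z=f_y(x,\zeta)\,\fn$. By \eqref{eq:deltag}, the product $f_y(x,\zeta)=\prod_{\zeta'\ne\zeta}(\zeta-\zeta')$ is $X^{\rho+\delta_g}$ times a fractional power series with nonzero constant term. This product lies in $\cO_Z$, so $\rho+\delta_g\in M$ and $f_y(x,\zeta)\sim X^{\rho+\delta_g}$. This proves the first equality.

We compute $\fn$ as in \cite{CG} and \cite[Theorem 3.3]{GP}. If $m_i=g+1$, then only integral powers of $x_i$ occur in $\zeta$, so $\partial_i\zeta\in\cO_Z$. Otherwise write $\zeta=\zeta^-+\zeta^+$, where $\zeta^+$ collects the terms with $\lambda_{m_i}\preceq\alpha$. The exponents of $\zeta^-$ lie in $M_{m_i-1}$, so $\partial_i\zeta^-\in\cO_Z$. Moreover $\partial_i\zeta^+\sim X^{\lambda_{m_i}-e_i}$, and this monomial lies in $\cO_Z$ unless $i\in A$.
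\end{proof}

\subsection{Quasi-ordinary germs of arbitrary codimension}

Let $V$ be an irreducible germ with a quasi-ordinary projection $(x_1,\dots,x_d)$. Its normalization is $\cO_Z=\C\{\sigma^\vee\cap M\}$, with $x_i=X^{e_i}$, for some lattice $\Z^d\subset M\subset\frac1n\Z^d$ (see \cite[\S5]{PP}). Let $\widetilde\cO=\C\{x_1^{1/n},\dots,x_d^{1/n}\}$, with maximal ideal $\widetilde\fm$.

Since $X^e\in I_D$, we have $0\ne\fF(V)\subset X^{-e}\widetilde\cO$. So there is a largest vector $\gamma_V\in\frac1n\Z^d$, for the order $\preceq$, such that
\[
\fF(V)\subset X^{\gamma_V}\widetilde\cO .
\]
If $V$ has a minimal Frobenius vector, then it is $\gamma_V$.

\begin{The}\label{th:codim}
Let $V$ be an irreducible quasi-ordinary germ of any dimension and codimension.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is a complete intersection, then $\gamma_V$ is its minimal Frobenius vector and $\Jac(V)\cO_Z=X^{\gamma_V}\Jlog(V)$.
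\item Otherwise, $\Jac(V)\widetilde\cO\subset\widetilde\fm\,X^{\gamma_V}\Jlog(V)$.
\end{enumerate}
In particular, $\Jac(V)$ and $X^{\gamma_V}\Jlog(V)$ generate the same $\widetilde\cO$-module if and only if $V$ is a complete intersection.
\end{The}
\begin{proof}
(a) By Theorem \ref{th:general} we have $\fF(V)=h\cO_Z$ and $\Jac(V)\cO_Z=h\Jlog(V)$ for some $h$. The germ $V$ is smooth where $X^e\ne0$. Hence a power of $X^e$ lies in the conductor, and so in $\fF(V)$. It follows that $X^eh\in\cO_Z$ divides a monomial in the factorial ring $\widetilde\cO$. Therefore $h\sim X^\gamma$ for some $\gamma\in M$, and $\gamma=\gamma_V$.

(b) By Theorem \ref{th:general} the elements $X^{-\gamma_V}\mu(G_T)$ lie in $\widetilde\cO$. By \eqref{eq:fact} it suffices to show that none is a unit. If one were, then
\[
\mu(G_T)^{-1}\fF(V)\subset\widetilde\cO\cap K=\cO_Z ,
\]
so $\mu(G_T)$ would generate $\fF(V)$. By \eqref{eq:fact}, condition (b) of Theorem \ref{th:general} would hold, and $V$ would be a complete intersection.

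The last assertion follows by Nakayama's lemma.
\end{proof}

\section{Description of the Jacobian ideal of the fibers}\label{sec:fibers}

\subsection{Overweight deformations}

We return to an arbitrary field $k$ and cone $\sigma^\vee$ as in Section \ref{sec:toric}. Let $\Lambda$ be a semigroup with group $M$ and cone $\sigma^\vee$, generated by nonzero vectors $\alpha_1,\dots,\alpha_{d+c}$. We give $U_i$ the weight $\alpha_i$. Assume that the kernel of the map $k[U]\to k[\Lambda]$, $U_i\mapsto X^{\alpha_i}$, is generated by $c$ binomials $h_j=U^{a_j}-U^{a'_j}$, of weights $\beta_j$.

Following Teissier's terminology \cite{Te}, an {\em overweight deformation} of $Z^\Lambda$ is a germ $V$ with $\cO_V=k\{U\}/(H_1,\dots,H_c)$, where every monomial of $H_j-h_j$ has weight $\succ\beta_j$. Deformations of this kind are proposed by Mourtada and Schober \cite{MS} as a substitute for quasi-ordinary singularities in positive characteristic. The next lemma is of a type familiar from \cite{GP03,Te}. We include a proof in the form that we need.

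\begin{Lem}\label{lem:param}
Let $V$ be an overweight deformation of $Z^\Lambda$. Choose $J$ such that $(\alpha_i)_{i\in J}$ is a basis of $M\otimes k$. Then $\cO_V$ is a domain with normalization $\cO_Z$. The inclusion is given by $U_i=X^{\alpha_i}u_i$, with $u_i\in1+\fm_Z$ for all $i$ and $u_i=1$ for $i\in J$.
\end{Lem}
\begin{proof}
The vectors $a_j-a'_j$ form a basis of the kernel of $\Z^{d+c}\to M$. This surjection splits, so they also give a basis of the kernel of $k^{d+c}\to M\otimes k$. By the choice of $J$,
\begin{equation}\label{eq:minor}
\det(a_{j,i}-a'_{j,i})_{1\le j\le c,\ i\notin J}\ne0\quad\text{in }k.
\end{equation}
Substitute $U_i=X^{\alpha_i}u_i$, with $u_i=1$ for $i\in J$. Then $X^{-\beta_j}H_j$ becomes a series over $\cO_Z$ in the variables $u_i-1$, congruent to $u^{a_j}-u^{a'_j}$ modulo $\fm_Z$. By \eqref{eq:minor} and the implicit function theorem, these series have a common zero with $u_i\in1+\fm_Z$. This defines a map $\iota:\cO_V\to\cO_Z$. It is finite, since the $X^{\alpha_i}$ generate an $\fm_Z$-primary ideal.

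We filter $k\{U\}$ and $\cO_Z$ by an integral linear form on $M$ which is positive on $\sigma^\vee\setminus\{0\}$. The initial form of $H_j$ is $h_j$. By Krull's intersection theorem, a nonzero element of $\cO_V$ has a representative $F\in k\{U\}$ of maximal order. The initial form of $F$ is not in $(h_1,\dots,h_c)$, for otherwise we could raise the order by subtracting a combination of the $H_j$. Its image in $k[\Lambda]$ is therefore nonzero, and this image is the initial form of $\iota(F)$. So $\iota$ is injective.

Choose $\kappa\in\Lambda$ with $\kappa+(\sigma^\vee\cap M)\subset\Lambda$. Each monomial of $X^\kappa\cO_Z$ is the initial form of some $\iota(U^a)\in X^\kappa\cO_Z$. Hence each element of $X^\kappa\cO_Z$ is approximated to any order by elements of $\cO_V$. Krull's theorem for the finite module $\cO_Z/\cO_V$ gives $X^\kappa\cO_Z\subset\cO_V$. So $\iota$ is birational.
\end{proof}

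\begin{The}\label{th:over}
Let $V$ be an overweight deformation of the complete intersection $Z^\Lambda$, in any characteristic. Then $\gamma_0=\sum_j\beta_j-\sum_i\alpha_i$ is the minimal Frobenius vector of $V$, and
\[
\Jac(V)\cO_Z=X^{\gamma_0}\Jlog(V).
\]
\end{The}
\begin{proof}
In $\cO_Z$ we have $U_i\,\partial H_j/\partial U_i\in X^{\beta_j}(a_{j,i}-a'_{j,i}+\fm_Z)$. With $J$ as in Lemma \ref{lem:param}, formulas \eqref{eq:minor} and \eqref{eq:tau} give
\[
\det(\partial H_j/\partial U_i)_{i\notin J}\sim X^{\sum_j\beta_j-\sum_{i\notin J}\alpha_i},\qquad\tau(dU_J)\sim X^{\sum_{i\in J}\alpha_i}.
\]
So $\mu(H)\sim X^{\gamma_0}$ by \eqref{eq:mu}. Now apply Proposition \ref{pro:link} and \eqref{eq:fact}.
\end{proof}

For $V=Z^\Lambda$ this recovers the minimal Frobenius vector of $\Lambda$ found in \cite{AGO}.

\subsection{The specialization to the monomial variety}

Let $\Lambda=\Gamma$ be as in Section \ref{sec:exp}, with $g\ge1$. We assume that the characteristic of $k$ is zero or larger than all the $n_j$. We use coordinates $x_1,\dots,x_d,y_1,\dots,y_g$ of weights $e_1,\dots,e_d,\bl_1,\dots,\bl_g$. The ideal of $Z^\Gamma$ is generated by binomials
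\[
h_j=(\text{a monomial in }x,y_1,\dots,y_{j-1})-y_j^{n_j},\qquad1\le j\le g,
\]
of weights $n_j\bl_j$ (see \cite[Prop. 38]{GP03}). This holds over any field: modulo the $h_j$, the ring $k[x,y]$ is spanned over $k[x]$ by the monomials $y^a$ with $0\le a_j<n_j$, whose weights are distinct modulo $\Z^d$. The vector $\gamma_0$ of Theorem \ref{th:over} is $\delta_g-e$.

\begin{Defi}
An overweight deformation $V$ of $Z^\Gamma$ is {\em triangular} if
\[
H_j=h_j+\epsilon_jy_{j+1}+r_j(x,y_1,\dots,y_j),\qquad1\le j\le g,
\]
with $\epsilon_j\in k$ and $\epsilon_g=0$. The {\em blocks} of $V$ are the intervals obtained by cutting $\{1,\dots,g\}$ after each $j$ with $\epsilon_j=0$. For an interval $B$ with first element $b$ we set
\[
\fn_B:=\big(1,\ X^{\delta_{b-1}+\lambda_{m_i}-e_i}\mid i\in A,\ m_i\in B\big).
\]
\end{Defi}

Every fiber $S_p$ of the family in \cite[\S4.1]{GP} is triangular, with
\[
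\epsilon_j=c_j\,t^{\lambda_{j+1}-\lambda_j}(p),\qquad c_j\ne0,\qquad 1\le j<g.
\]
The exponents of $t$ in that family lie in $\sigma^\vee\cap M$ but not always in $\Gamma$, so we take $p$ in the normalization of $Z^\Gamma$. The blocks depend only on the orbit of $p$. There is one block if $p$ is in the torus, and there are $g$ blocks if $p=0$.

Let $V$ be triangular. Since $[M:\Z^d]=n_1\cdots n_g$ is invertible in $k$, Lemma \ref{lem:param} gives a parametrization $x_i=X^{e_i}$, $y_j=X^{\bl_j}u_j$, with $u_j\in1+\fm_Z$. For the same reason, $x_i\partial_i$ is a well defined derivation of $\cO_Z$. It multiplies $X^\gamma$ by the $i$th coordinate of $\gamma$.

\begin{Lem}\label{lem:der}
If $i\in A$ and $j\le m_i$, then there is a unit $u$ of $\cO_Z$ with
\[
\partial_iy_j\in\epsilon_j\cdots\epsilon_{m_i-1}\,u\,X^{\delta_{j-1}+\lambda_{m_i}-e_i}+\cO_Z ,
\]
where the product of the $\epsilon_l$ is $1$ if $j=m_i$. In all other cases $\partial_iy_j\in\cO_Z$.
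\end{Lem}
\begin{proof}
Fix $i$, and put $m=m_i$ and $v_j=x_i\partial_iy_j/y_j$. Then $v_j$ lies in $\cO_Z$, its constant term is $\bl_{j,i}$, and
\begin{equation}\label{eq:v}
\partial_iy_j=X^{\bl_j-e_i}u_jv_j .
\end{equation}
If $j>m$, this lies in $\cO_Z$ by \eqref{eq:coord}.

Let $j<m$. We apply $x_i\partial_i$ to the identity $H_j(x,y)=0$ and divide by $X^{n_j\bl_j}$. Using \eqref{eq:rel} we obtain
\begin{equation}\label{eq:row}
E_j+\sum_{l\le j}L_{jl}\,v_l+\epsilon_jX^{\lambda_{j+1}-\lambda_j}u_{j+1}v_{j+1}=0,
\end{equation}
where the last term is absent if $j=g$, and
\[
E_j=X^{-n_j\bl_j}\,x_i\frac{\partial H_j}{\partial x_i},\qquad L_{jl}=X^{-n_j\bl_j}\,y_l\frac{\partial H_j}{\partial y_l}.
\]
By the weight condition these elements lie in $\cO_Z$, and $L_{jj}$ is a unit with constant term $-n_j$. Since $\bl_{j,i}=0$, every exponent of $E_j$ has $i$th coordinate at least $1$. So $E_j\in x_i\cO_Z$.

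We claim that for $j<m$ there are units $u'_j$ such that
\begin{equation}\label{eq:step}
v_j\equiv\epsilon_j\,u'_j\,X^{\lambda_{j+1}-\lambda_j}\,v_{j+1}\pmod{x_i\cO_Z},
\end{equation}
the right side being $0$ if $j=g$. Suppose that this holds for all smaller indices. Then $v_l\in\fm_Zv_j+x_i\cO_Z$ for $l<j$. So the sum in \eqref{eq:row} is congruent to a unit times $v_j$, and \eqref{eq:step} follows.

If $m=g+1$, then \eqref{eq:step} shows that all the $v_j$ lie in $x_i\cO_Z$, and $\partial_iy_j\in\cO_Z$ by \eqref{eq:v}. If $j\le m\le g$, we iterate \eqref{eq:step} and use \eqref{eq:v} and $\bl_j-\lambda_j=\delta_{j-1}$. We get
\[
\partial_iy_j\in\epsilon_j\cdots\epsilon_{m-1}\,u''\,v_m\,X^{\delta_{j-1}+\lambda_m-e_i}+\cO_Z
\]
for some unit $u''$. If $i\notin A$, the monomial lies in $\cO_Z$. If $i\in A$, the constant term of $v_m$ is $\lambda_{m,i}=a/n_m$ for an integer $0<a<n_m$, so $v_m$ is a unit.
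\end{proof}

\begin{The}\label{th:product}
Let $V$ be a triangular overweight deformation of $Z^\Gamma$, for instance any fiber $S_p$. Then
\[
\Jac(V)\cO_Z=X^{\gamma_0}\Jlog(V)=X^{\delta_g}\prod_B\fn_B ,
\]
where $B$ runs through the blocks of $V$. In particular this ideal is monomial, and it depends only on the characteristic exponents and on the blocks.
\end{The}
\begin{proof}
The first equality is Theorem \ref{th:over}. If $\epsilon_j\ne0$, the equation $H_j=0$ expresses $y_{j+1}$ as a series in $x,y_1,\dots,y_j$. So $\Omega^1_V$ is generated by the $dx_i$ and the $dy_b$, where $b$ runs through the first elements of the blocks. Let $Q=(\partial_iy_b)$, a matrix with $d$ columns and one row for each block. By \eqref{eq:tau}, the module $X^{-e}\Jlog(V)$ is generated by the minors of order $d$ of
\[
\begin{pmatrix}\mathrm{Id}_d\\ Q\end{pmatrix}.
\]
Up to sign these are $1$ and the minors of all orders of $Q$. Elementary row operations over $\cO_Z$ preserve this module. Using the first $d$ rows, we may thus change the entries of $Q$ by arbitrary elements of $\cO_Z$.

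Let $b$ be the first element of the block $B$, and suppose that $b\le m_i\le g$. The product $\epsilon_b\cdots\epsilon_{m_i-1}$ is nonzero exactly when $m_i\in B$. By Lemma \ref{lem:der} we may therefore assume that the entry of $Q$ in row $B$ and column $i$ is a unit times $X^{\delta_{b-1}+\lambda_{m_i}-e_i}$ if $i\in A$ and $m_i\in B$, and is zero otherwise.

Now each column has at most one nonzero entry. Hence the nonzero minors of $Q$ are, up to sign, all the products of nonzero entries taken from distinct rows. Together with $1$ they generate $\prod_B\fn_B$. Since $\gamma_0+e=\delta_g$, the theorem follows.
\end{proof}

\begin{Exam}
Let $k=\C$ and
\[
\lambda_1=(\tfrac32,0,0),\quad\lambda_2=(\tfrac32,\tfrac12,0),\quad\lambda_3=(\tfrac32,\tfrac12,\tfrac12).
\]
Then $\cO_Z=\C\{z_1,z_2,z_3\}$ with $z_i^2=x_i$, $A=\{2,3\}$ and $X^{\delta_3}=z_1^{21}z_2^3z_3$. Consider the germ $V$ defined by
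\[
x_1^3-y_1^2+\epsilon_1y_2=x_1^6x_2-y_2^2+\epsilon_2y_3=x_1^{12}x_2^2x_3-y_3^2=0 .
\]
The module $X^{-\delta_3}\Jac(V)\cO_Z$ takes four different values:
\[
\begin{array}{ll}
(1,\ z_1^3/z_2,\ z_1^3z_2/z_3)&\text{if }\epsilon_1\ne0,\ \epsilon_2\ne0,\\[2pt]
(1,\ z_1^6/z_2,\ z_1^6z_2/z_3)&\text{if }\epsilon_1=0,\ \epsilon_2\ne0,\\[2pt]
(1,\ z_1^3/z_2)\cdot(1,\ z_1^{12}z_2^2/z_3)&\text{if }\epsilon_1\ne0,\ \epsilon_2=0,\\[2pt]
(1,\ z_1^6/z_2)\cdot(1,\ z_1^{12}z_2^2/z_3)&\text{if }\epsilon_1=\epsilon_2=0.
\end{array}
\]
\end{Exam}

\begin{Exam}\label{ex:nonmon}
The triangular form cannot be dropped in Theorem \ref{th:product}. Let $k=\C$, $\lambda_1=(\frac32,\frac32,0)$ and $\lambda_2=(\frac32,\frac32,\frac12)$. The equations
\[
x_1^3x_2^3-y_1^2+(x_1-x_2)y_2=x_1^6x_2^6x_3-y_2^2=0
\]
define an overweight deformation $V\subset\C^5$ of $Z^\Gamma$. With $w=X^{\lambda_1}$ and $z=x_3^{1/2}$, it is parametrized by
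\[
y_1=w\,(1+(x_1-x_2)z)^{1/2},\qquad y_2=w^2z .
\]
It is quasi-ordinary, since the Jacobian minor with respect to $y_1,y_2$ is $4y_1y_2\sim w^3z$. The derivatives $\partial_1y_j$ and $\partial_2y_j$ lie in $\cO_Z$. Theorem \ref{th:over} and the row operations used above give
\[
\Jac(V)\cO_Z=w^3z\,(1,\partial_3y_1,\partial_3y_2)=w^3\big(z,\ (x_1-x_2)w,\ w^2\big).
\]
This ideal contains $(x_1-x_2)w^4$. Along the arc $x_1=x_2=(x_1x_2)^{1/2}=t$, $z=t^6$, it has order $15$, while $x_1w^4$ has order $13$. So neither the ideal nor its integral closure is monomial.
\end{Exam}

\section{Applications}\label{sec:app}

Let $S$ be an irreducible quasi-ordinary hypersurface with $g\ge1$ and semigroup $\Gamma$. We assume that $n_1\lambda_1$ is none of the $e_i$. This holds for a normalized branch (see \cite[Definition 2.2]{GP}), so it can be arranged whenever $S$ is singular. By Theorem \ref{th:hyp}, the formula of Theorem \ref{th:product} is valid for $S$ with the single block $\{1,\dots,g\}$.

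\subsection{Constancy of the Jacobian ideal}

\begin{Pro}\label{pro:const}
If $V$ is a triangular overweight deformation of $Z^\Gamma$, then
\[
\Jac(Z^\Gamma)\cO_Z\subset\Jac(V)\cO_Z\subset\Jac(S)\cO_Z ,
\]
and the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Jac(V)\cO_Z=\Jac(S)\cO_Z$.
\item These two ideals have the same integral closure.
\item For every $i\in A$, the index $m_i$ lies in the first block of $V$.
\end{enumerate}
In particular, $\Jac(S_p)\cO_Z$ is independent of $p$ if and only if $m_i=1$ for all $i\in A$.
\end{Pro}
\begin{proof}
For $B=\{b,\dots,b'\}$ put $\delta_B=\delta_{b'}-\delta_{b-1}\succ0$. We first check that
\begin{equation}\label{eq:proper}
X^{\delta_B}\fn_B\subset\fm_Z .
\end{equation}
If $m=m_i\in B$, then \eqref{eq:rel} gives
\[
\delta_{b'}+\lambda_m-e_i\succeq n_m\bl_m-e_i\succeq0 .
\]
If $n_m\bl_m=e_i$, then $\lambda_1\preceq\bl_m$ is a nonzero multiple of $e_i$. This forces $m=1$ and $n_1\lambda_1=e_i$, which is excluded. So \eqref{eq:proper} holds.

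Let $B'$ be an interval starting at $b'+1$. We have $\fn_B\subset\fn_{B\cup B'}$, and each generator of $\fn_{B'}$ other than $1$ is $X^{\delta_B}$ times a generator of $\fn_{B\cup B'}$. By \eqref{eq:proper} we get $\fn_B\fn_{B'}\subset\fn_{B\cup B'}$. With Theorem \ref{th:product} this proves the inclusions. That theorem also shows that (c) implies (a), and (a) implies (b).

Suppose that (c) fails. Take $i\in A$ such that $m_i$ lies in a block $B$ with first element $b>1$. Consider the monomial valuation $\nu$ such that $\nu(x_i)=1$ and $\nu(x_l)=s$ for $l\neq i$, where $s>0$ is small.

For a block $B'$ after $B$, the generators of $\fn_{B'}$ other than $1$ have a positive exponent in $x_i$. Hence $\nu(\fn_{B'})=0$. The only generator of $\fn_B$ with a negative exponent in $x_i$ is the one indexed by $i$. Hence $\nu(\fn_B)=\nu(X^{\delta_{b-1}+\lambda_{m_i}-e_i})$. By \eqref{eq:proper}, the sum of the $\nu(\fn_{B'})$ over the blocks before $B$ is strictly greater than $-\nu(X^{\delta_{b-1}})$. Adding up, we obtain
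\[
\nu(\Jac(V)\cO_Z)>\nu(X^{\delta_g+\lambda_{m_i}-e_i})\ge\nu(\Jac(S)\cO_Z).
\]
So (b) fails.
\end{proof}

\subsection{The Nash modification and the numbers $\overline\nu_{\Jac}(\phi)$}

Let $V$ be $S$ or a triangular overweight deformation of $Z^\Gamma$. For $\nu$ in the dual cone $\sigma=\R^d_{\ge0}$ we set
\[
o_V(\nu)=\langle\nu,\delta_g\rangle+\sum_B\min\big(\{0\}\cup\{\langle\nu,\delta_{b-1}+\lambda_{m_i}-e_i\rangle\mid i\in A,\ m_i\in B\}\big),
\]
where $b$ is the first element of the block $B$. Let $\Sigma_V$ be the fan formed by the maximal domains of linearity of $o_V$ and their faces. For $0\ne\phi\in\cO_V$, let $\mathrm{ord}_\nu(\phi)$ be the least value of $\nu$ on the exponents of $\phi\in\cO_Z$. Recall from \cite{LT} that, for an ideal $\mathcal I$,
\[
\overline\nu_{\mathcal I}(\phi)=\lim_{l\to\infty}\frac1l\sup\{a\mid\phi^l\in\mathcal I^a\}.
\]

\begin{Cor}
In every dimension, the normalized Nash modification of $V$ is the composite of the normalization $Z\to V$ with the toric modification of $Z$ defined by $\Sigma_V$. Moreover,
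\[
\overline\nu_{\Jac(V)}(\phi)=\min_\nu\frac{\mathrm{ord}_\nu(\phi)}{o_V(\nu)},
\]
where $\nu$ runs through generators of the edges of $\Sigma_V$ with $o_V(\nu)>0$.
\end{Cor}
\begin{proof}
We follow the argument given for surfaces in \cite{GP}. By Theorems \ref{th:hyp} and \ref{th:product} and by \eqref{eq:proper}, the ideal $\Jac(V)\cO_Z$ is proper and monomial, and $o_V$ is the support function of its Newton polyhedron. Its normalized blow up is thus the toric modification defined by $\Sigma_V$. The Nash modification of a complete intersection is the blow up of its Jacobian ideal \cite{No}, which gives the first assertion.

The number $\overline\nu_{\mathcal I}(\phi)$ does not change under normalization. It is the minimum of the ratios $v(\phi)/v(\mathcal I)$, where $v$ runs through the valuations of the components of the divisor of $\mathcal I$ on the normalized blow up (see \cite[Prop. 0.20 and \S4.1]{LT} and \cite[Prop. 5.1]{GP}). These components correspond to the edges with $o_V(\nu)>0$.
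\end{proof}

\end{document}
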